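\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On products of groups with quasicyclic subgroups of index $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Amberg and Sysak that a group $G=AB$ is soluble of derived length at most $3$ whenever each factor is abelian or contains a quasicyclic subgroup of index $2$. The only result on factorized groups taken from the literature is It\^o's theorem.
\end{abstract}

\section{Introduction}

A group $G$ is the product of its subgroups $A$ and $B$, written $G=AB$, if each of its elements has the form $ab$ with $a\in A$ and $b\in B$. It\^o's theorem \cite{Ito} states that a product of two abelian subgroups is metabelian (see also \cite[Theorem 2.1.1]{AFG}).

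Extending this to factors with abelian subgroups of index at most $2$ has required considerable work. Solubility was established by Amberg and Sysak \cite{AS08} when these subgroups are cyclic, and by Amberg, Fransman and Kazarin \cite{AFK} for periodic locally dihedral factors. The paper \cite{AS13} covers all factors which are abelian or generalized dihedral. Building on it, Amberg and Sysak \cite{AS17} obtained the following result, in which a quasicyclic group means a group of type $C_{p^\infty}$ for a prime $p$.

\begin{theorem}\label{main}
Suppose that $G=AB$, where each of the subgroups $A$, $B$ is abelian or contains a quasicyclic subgroup of index $2$. Then $G$ is soluble of derived length at most $3$. If $B$ is non-abelian with quasicyclic subgroup $X$, then $AX=XA$ is a metabelian subgroup of $G$. Its index is $2$ if $A\cap B\le X$, and $1$ otherwise.
\end{theorem}

In \cite{AS17} the index is stated to be $2$. The degenerate alternative has to be allowed, as the example $G=B$, $A=\langle y\rangle$ with $y\in B\setminus X$ shows. As noted in \cite{AS17}, the theorem settles Sozutov's Question 18.95 in the Kourovka Notebook.

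\begin{corollary}
Every product of an abelian subgroup and a locally quaternion subgroup is soluble.
\end{corollary}

The proof in \cite{AS17} first derives solubility from the main theorem of \cite{AS13}, and then analyses abelian normal subgroups to see that $AX$ is a subgroup. Here we show directly that $AX$ is a subgroup, and solubility comes last. The main step is the counting argument of Lemma \ref{count}, which identifies $AX$ by means of the elements $g$ such that $Xg\setminus AX$ is finite. We need neither the results of \cite{AFK, AS08, AS13}, nor the extension of It\^o's theorem used in \cite{AS17}, nor the theory of soluble products of Chernikov groups.

Several ingredients come from \cite{AS17}, whose statements and numbering we quote from the arXiv version. Factoring out a maximal normal subgroup contained in $AX$ is taken from its Corollary 3.2, and the quaternion case of our Theorem \ref{abelian} is a shortened form of its Lemma 3.3. Its Lemma 4.4 uses elements of one factor inverted by involutions, and also the dihedral group generated by central involutions of the two factors. Our Lemma \ref{two} is well known (cf.\ \cite{Ses} and \cite[Corollary 3.2.8]{AFG}). Whatever we need of these is proved below.

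We write $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and $g^H=\{g^h\mid h\in H\}$. ``Almost all'' means all but finitely many.

\section{Preliminary lemmas}

Two immediate properties of a product $G=AB=BA$ will be used freely. Every subgroup $H$ containing $A$ equals $A(H\cap B)$. If $a\in Z(A)$, then $a^G=a^B$, so that $a$ is conjugate to an element of $B$ only if $a\in B$. We also recall that all proper subgroups of a quasicyclic group are finite. In particular, such a group acts trivially on every finite set.

From now on $B$ denotes a non-abelian group with a quasicyclic $p$-subgroup $X$ of index $2$, and $Y=B\setminus X$.

\begin{lemma}\label{basic}
The group $B$ has the following properties:
\begin{itemize}
\item[1)] every element of $Y$ inverts $X$, and $Y$ is a conjugacy class of $B$;
\item[2)] the only infinite subgroups of $B$ are $X$ and $B$;
\item[3)] all elements of $Y$ have the same square $z$. Either $z=1$ and $B$ is generated by involutions, or $B$ is a $2$-group whose only involution is $z$.
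\end{itemize}
\end{lemma}

\begin{proof}
An element $y\in Y$ induces an automorphism of order $2$ on $X$. The endomorphism ring of $X$ is the integral domain of $p$-adic integers, so this automorphism is $-1$. Hence $y^x=yx^2$ and $(yx)^2=y^2$ for $x\in X$. Every element of $X$ is a square in $X$, which gives 1). The element $z=y^2$ is both centralized and inverted by $y$, so $z^2=1$ and 3) follows. Finally, an infinite subgroup of $B$ has infinite intersection with $X$ and therefore contains $X$.
\end{proof}

The group $B$ is \emph{locally dihedral} if $z=1$ and \emph{locally quaternion} otherwise.

\begin{lemma}\label{finite}
Let $H$ be a subgroup of a group $G$, and let $Q$ be a quasicyclic subgroup of finite index in $H$. If $Q^g\ne Q$, then $H\cap H^g$ is finite. In particular, if $H$ contains an infinite set invariant under conjugation by $G$, then $Q$ is normal in $G$.
\end{lemma}

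\begin{proof}
The subgroup $Q\cap Q^g$ is finite and has finite index in $H\cap H^g$.
\end{proof}

\begin{lemma}\label{two}
A product $H=QR$ of two quasicyclic subgroups is abelian.
\end{lemma}

\begin{proof}
Suppose not. Both $Q$ and $R$ act trivially on finite conjugacy classes, so every non-central class of $H$ is infinite. Hence neither $Q$ nor $R$ is normal. If $N$ is an infinite normal subgroup, then $R$ has infinite index in $RN=(Q\cap RN)R$ by Lemma \ref{finite}. Thus $H=RN$, and likewise $H=QN$.

Take a non-central element $q\in Q$. As $q^H\subseteq qH'$, the subgroup $H'$ is infinite and $H=QH'$. Therefore $q^H=qN$, where $N=\{[q,h]\mid h\in H'\}$. Since $H'$ is abelian by It\^o's theorem, $N$ is a subgroup normalized by $Q$ and $H'$. It is infinite, so $H=RN$ and the class $qN$ meets $R$. But then $q\in Q\cap R\le Z(H)$, a contradiction.
\end{proof}

The next lemma will deal with all locally dihedral factors.

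\begin{lemma}\label{count}
Let $G=AB$, where $B$ is locally dihedral and $A\cap B=1$. Let either $A_0=A$, or $A_0$ be a subgroup of index $2$ in $A$ and $A$ be generated by involutions. If only finitely many elements of $Y$ invert a non-trivial element of $A_0$, then $AX$ is a subgroup.
\end{lemma}

\begin{proof}
Since $B$ is a right transversal of $A$, for each fixed $g\in G$ the rule $Abg=Ab'$ defines a permutation $b\mapsto b'$ of $B$. We prove two assertions.

\smallskip
(i) \emph{If $a\in A$ and $X^a\ne X$, then $ya\in aA_0Y$ for only finitely many $y\in Y$.}

Let $ya=acy'$ with $c\in A_0$ and $y'\in Y$. Both $y'$ and $cy'=y^a$ are involutions, so $y'$ inverts $c$. If $c\ne1$, then $y'$ lies in a fixed finite set by hypothesis. If $c=1$, then $y'$ lies in $B\cap B^a$, which is finite by Lemma \ref{finite}. As $y'$ determines $y$, this proves (i).

\smallskip
(ii) \emph{Let $a\in A$, and assume that $a^2=1$ if $A_0\ne A$. Then $xa\in AX$ for almost all $x\in X$.}

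Suppose not. Then $X^a\ne X$, and there is a coset $C$ of $A_0$ in $A$ for which the set $T=\{x\in X\mid xa\in CY\}$ is infinite. There is a relation
\[
ya=cx_0\qquad\text{with } y\in Y,\ c\in C,\ x_0\in X.
\]
For $A_0=A$ this follows from (i). Otherwise take $x_0\in T$. As $C=C^{-1}$, we can write $x_0a=c^{-1}y$ with $c\in C$ and $y\in Y$, and $a^2=1$ gives the relation. Now $c=yax_0^{-1}$ does not normalize $X$, while
\[
(xy)c=xax_0^{-1}\in CY=cA_0Y\qquad\text{for all }x\in T.
\]
This contradicts (i) for the element $c$ and proves (ii).

\smallskip
Let $S$ be the set of all $g\in G$ whose permutation of $B$ maps almost all elements of $X$ into $X$. Then $S$ is closed under multiplication, contains $X$ and is disjoint from $Y$. By (ii) it contains $A$, and hence $\langle A,X\rangle$. Thus $\langle A,X\rangle\cap B=X$, which means that $\langle A,X\rangle=AX$.
\end{proof}

Call a product $G=AB$ \emph{reduced} if the set $AX$ is not a subgroup and contains no non-trivial normal subgroup of $G$.

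\begin{lemma}\label{red}
If $G=AB$ and $AX$ is not a subgroup, then some factor group of $G$ is a reduced product of the images of $A$ and $B$. In a reduced product the following statements hold:
\begin{itemize}
\item[1)] if $D$ is a non-trivial normal subgroup of $A$, then $N_B(D)$ and $|N_G(D):A|$ are finite;
\item[2)] if $A\cap B$ is normal in $A$, then $A\cap B=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Zorn's lemma there is a normal subgroup $M$ of $G$ maximal subject to $M\subseteq AX$. Since $AXM=AMX=AX$, the set $AX$ is the full preimage of its image in $G/M$. So this image is not a subgroup and contains no non-trivial normal subgroup. In particular, the image of $X$ is non-trivial and hence quasicyclic. It is inverted by the image of $Y$, so it has index $2$ in the non-abelian image of $B$.

Now let $G=AB$ be reduced. The subgroup $N_G(D)=AN_B(D)$ can be neither $AX$ nor $G$, so 1) follows from Lemma \ref{basic}. As $AX\ne G$, the subgroup $A\cap B$ lies in $X$ and is therefore normal in $B$. This gives 2).
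\end{proof}

Note that in this reduction an abelian factor $A$ remains abelian, and a locally dihedral factor $B$ remains locally dihedral.

\section{The product of an abelian group and a locally dihedral or locally quaternion group}

\begin{theorem}\label{abelian}
If $G=AB$ and $A$ is abelian, then $AX$ is a subgroup of $G$.
\end{theorem}

\begin{proof}
Otherwise we may assume by Lemma \ref{red} that the product is reduced, and then $A\cap B=1$.

Let first $B$ be locally quaternion with involution $z$. Suppose that $z^a=cy$ with $a,c\in A$ and $y\in Y$. From $(cy)^2=1$ and $y^2=z$ we get $c^y=zc^{-1}$, whence
\[
c^{ya}=z^ac^{-1}=cyc^{-1}.
\]
Thus $c$ is conjugate to $y$ and so lies in $A\cap B=1$, which is impossible. Therefore $zA\subseteq AX$. The set $AX$ is then invariant under left multiplication by $z$ and by $A$, so it contains $\langle A,z\rangle$. In particular it contains the non-trivial normal subgroup generated by $z^G=z^A$, a contradiction.

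Now let $B$ be locally dihedral, and consider the subgroup
\[
K=\{g\in G\mid g^A\text{ is finite}\},
\]
which contains $A$. We claim that $K\cap X=1$. If $1\ne x\in K\cap X$, then $x^G=x^A\cup(x^{-1})^A$ is finite and hence centralized by every conjugate of $X$. So $E=\langle x^G\rangle$ is a finite abelian normal subgroup. As $E\not\subseteq AX$, it contains an element $ay$ with $a\in A$ and $y\in Y$. Then $A$ centralizes $y$ modulo $E$, so the infinite class $y^G=(y^A)^B$ lies in $BE$. By Lemma \ref{finite} the subgroup $X$ is normal in $G$. This contradiction proves the claim.

By Lemma \ref{count} with $A_0=A$, infinitely many $y\in Y$ invert some non-trivial element $c$ of $A$. Each such $y$ normalizes $K$. Indeed, it lies in $H=N_G(\langle c\rangle)$, and $|H:A|$ is finite by Lemma \ref{red}, so that $K$ is also the set of all $g$ with $g^H$ finite. These elements $y$ generate $B$, and hence $K$ is normal in $G$. The normal subgroup $K\cap B$ of $B$ has order at most $2$, so it does not meet the infinite class $Y$. Thus $K\cap B=1$, and $A=K$ is normal in $G$. But then $AX$ is a subgroup, a contradiction.
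\end{proof}

\section{The product of two non-abelian groups with quasicyclic subgroups of index $2$}

Until the proof of Theorem \ref{main}, let $G=AB$, where $A$ too is non-abelian and has a quasicyclic subgroup $Q$ of index $2$. If $AX$ is not a subgroup, then by Theorem \ref{abelian} the image of $A$ in the reduced product of Lemma \ref{red} is still non-abelian. So these hypotheses are preserved by the reduction.

\begin{lemma}\label{swap}
If $QB$ is a subgroup, then so is $AX$. In particular, $A\cap B=1$ if the product is reduced.
\end{lemma}

\begin{proof}
Theorem \ref{abelian} applied to $QB$ shows that $QX$ is a subgroup, of index at most $4$ in $G$. Its core has finite index and hence contains $Q$ and $X$. So $QX$ is normal and $AX=A(QX)$ is a subgroup. In a reduced product we therefore have $QB\ne G$. Thus $A\cap B$ lies in $Q$, is normal in $A$, and is trivial by Lemma \ref{red}.
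\end{proof}

\begin{lemma}\label{dihedral}
If $A$ or $B$ is locally dihedral, then $AX$ is a subgroup.
\end{lemma}

\begin{proof}
Let $B$ be locally dihedral. If the assertion fails, we may assume that the product is reduced, so that $A\cap B=1$. Put $A_0=Q$ if $A$ is locally dihedral and $A_0=A$ if $A$ is locally quaternion. In both cases $A_0$ is periodic and has a unique subgroup $D$ of prime order. An element of $Y$ which inverts a non-trivial element of $A_0$ therefore lies in $N_B(D)$, and this group is finite by Lemma \ref{red}. So $AX$ is a subgroup by Lemma \ref{count}, a contradiction.

If $A$ is locally dihedral, then $BQ=QB$ is a subgroup by the case just treated, and Lemma \ref{swap} applies.
\end{proof}

\begin{theorem}\label{nonabelian}
If $G=AB$ and both factors are non-abelian with quasicyclic subgroups of index $2$, then $AX$ is a subgroup of $G$.
\end{theorem}

\begin{proof}
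Otherwise we may assume that the product is reduced. By the last two lemmas, $A\cap B=1$ and both factors are locally quaternion. Let $d$ and $z$ be the involutions of $A$ and $B$, respectively. They are not conjugate in $G$, because $d\in Z(A)\setminus B$. We show that they commute.

Put $t=zd$. Since $z^G=z^A$, there is $a\in A$ with $z^a=z^{dz}$, and so
\[
t^a=z^ad=(zdzdz)d=t^3.
\]
If $n$ is the order of $a$, then $t^{3^n}=t$, so the dihedral group $\langle d,z\rangle$ is finite. As $d$ and $z$ are not conjugate, $t$ has even order, and the involution $w$ of $\langle t\rangle$ commutes with both of them. Write $w=uv$ with $u\in A$ and $v\in B$. Then $u=wv^{-1}$ centralizes $z$, and $v=u^{-1}w$ centralizes $d$. If $u\ne1$, then $d\in\langle u\rangle$, and if $v\ne1$, then $z\in\langle v\rangle$. In either case $[d,z]=1$.

It follows that $z^G=z^A\subseteq C_G(d)$. The subgroup $Q$ has finite index in $C_G(d)$ by Lemma \ref{red}, and it is not normal in $G$ because the product is reduced. Hence $z^G$ is finite by Lemma \ref{finite}, and so $Q$ centralizes $z$. Since $\langle z\rangle$ is not normal in $G$ either, we obtain $C_G(z)=C_A(z)B=QB$. Thus $QB$ is a subgroup, contrary to Lemma \ref{swap}.
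\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By It\^o's theorem and symmetry we may assume that $B$ is non-abelian. Theorems \ref{abelian} and \ref{nonabelian} show that $AX=XA$ is a subgroup. For $y\in Y$ we have $G=AX\cup AXy$, so its index is at most $2$, and it is $1$ exactly when $A$ meets $Y$.

If $A$ is abelian, then $AX$ is metabelian by It\^o's theorem. Otherwise let $Q$ be the quasicyclic subgroup of $A$. Theorem \ref{abelian}, applied to the group $XA$ with abelian factor $X$, shows that $XQ$ is a subgroup. It has index at most $2$ in $XA$ and is abelian by Lemma \ref{two}, so $AX$ is again metabelian. Since $G'\le AX$, the derived length of $G$ is at most $3$.
\end{proof}

\end{document}
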